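\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Partial traces and partially semiclassical limits]{Short proofs of a Jensen inequality for partial traces and of partially semiclassical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Carlen, Frank and Larson proved a Jensen inequality for partial traces and used it to obtain eigenvalue asymptotics for Schr\"odinger operators with homogeneous, locally integrable potentials. We give short proofs of both results. The first reduces to the triangle inequality for the trace norm. The second follows from Plancherel's theorem and dominated convergence, with no heat kernel, Golden--Thompson inequality or Tauberian theorem.
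\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Jensen inequality for partial traces}

If $f$ is convex, then $f$ of the expectation of a Hermitian matrix $H$ is at most the expectation of $f(H)$. Carlen, Frank and Larson \cite[Theorem 1]{CFL} showed that this survives, under a trace, when the expectation is taken in only one factor of a tensor product. Below, $\Tr_j$ is the trace over the $j$-th factor.

\begin{theorem}\label{jensen}
	Suppose that $H$ is a Hermitian matrix on a finite-dimensional space $\mathcal H_1\otimes\mathcal H_2$, that $\rho\geq 0$ is a matrix on $\mathcal H_1$ with $\Tr_1\rho=1$, and that $f$ is convex on the smallest interval containing the spectrum of $H$. Then
	$$
	\Tr_2 f\bigl( \Tr_1 (\rho\otimes\1)^\frac12 H (\rho\otimes\1)^\frac12\bigr) \leq \Tr_1 \rho^\frac12 \bigl( \Tr_2 f(H) \bigr) \rho^\frac12 \,.
	$$
\end{theorem}

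The proof in \cite{CFL} works in eigenbases of $\rho$ and of the averaged matrix and applies Jensen's inequality twice. Rahaman and Turowska \cite{RaTu} placed the theorem within Petz's inequality for positive unital maps \cite{Pe} and extended it to von Neumann algebras. For matrices their argument amounts to applying Jensen's inequality in each eigenvector of the averaged matrix.

The proof in Section \ref{sec:jensen} keeps the viewpoint of positive maps, but chooses no basis and does not use Jensen's inequality. Its only estimate is one triangle inequality. Since the earlier proofs for matrices are already short, the gain here is modest. The larger simplification concerns the spectral asymptotics for which Theorem \ref{jensen} was devised.

\subsection{Partially semiclassical limits}

From now on, $H=-\Delta+V$ is the operator in $L^2(\R^d)$ defined by the quadratic form with a potential $0\leq V\in L^1_{\rm loc}(\R^d)$. For a selfadjoint operator $A\geq 0$ we put $N(\lambda,A):=\Tr\1(A<\lambda)$. This counts the eigenvalues below $\lambda$ with multiplicity, and it is infinite if there is essential spectrum below $\lambda$. Traces of nonnegative operators and their integrals may equal $+\infty$, and $0^{-p}:=+\infty$ for $p>0$. Let
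$$
C_{\gamma,d} := (4\pi)^{-\frac d2}\, \gamma^{-1} \frac{\Gamma(\frac d\gamma)}{\Gamma(\frac d\gamma+\frac d2 +1)} \,.
$$
The next two statements are Theorems 2 and 3 of \cite{CFL}. The first is a Weyl law of the usual kind.

\begin{theorem}\label{weyl}
	If $0\leq V\in L^1_{\rm loc}(\R^d)$ is homogeneous of degree $\gamma>0$, then
	$$
	\lim_{\lambda\to\infty} \lambda^{-\frac{d(\gamma+2)}{2\gamma}} N(\lambda,H) = C_{\gamma,d} \int_{\Sph^{d-1}} V(\omega)^{-\frac d\gamma}\,d\omega \,.
	$$
\end{theorem}

In the second, the coordinates split as $(x,y)\in\R^m\times\R^n$ and only $x$ behaves classically. The variable $y$ enters the limit through the operators
$$
K_x := -\Delta_y + V(x,\cdot) \qquad\text{in}\ L^2(\R^n)\,,
$$
which are defined by their quadratic forms for a.e.\ $x$.

\begin{theorem}\label{main}
	Let $m,n\in\N$ and $\alpha,\beta>0$. If $0\leq V\in L^1_{\rm loc}(\R^{m+n})$ satisfies $V(sx,ty)=s^\alpha t^\beta V(x,y)$ for all $s,t>0$, then
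	$$
	\lim_{\lambda\to\infty} \lambda^{-\frac{m(\alpha+\beta+2)}{2\alpha}} N(\lambda,H) = C_{\frac{2\alpha}{\beta+2},m} \int_{\Sph^{m-1}} \Tr K_\omega^{-\frac{m(\beta+2)}{2\alpha}} \,d\omega \,.
	$$
\end{theorem}

Neither theorem requires the right side to be finite. In \cite{CFL}, Theorem \ref{main} is stated for $m/\alpha>n/\beta$. This is the case of interest, but the restriction plays no role in the proof.

Asymptotics of this type go back to Robert \cite{Ro}, Simon \cite{Si} and Solomyak \cite{So}, under stronger assumptions on $V$; see \cite{CFL} for the history. For locally integrable $V$ the only earlier proof that we know is that of \cite{CFL}. It passes to the heat trace by the Hardy--Littlewood--Karamata theorem and takes the upper bound from Simon's sliced Golden--Thompson inequality. Its lower bound combines coherent states, an infinite-dimensional form of Theorem \ref{jensen}, Lebesgue's differentiation theorem and the Gibbs variational principle.

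We need none of these tools, because we work with the counting function itself. By scaling, Theorems \ref{weyl} and \ref{main} are special cases of a statement about
$$
H_h := -h^2\Delta_x-\Delta_y+V \qquad\text{in}\ L^2(\R^{m+n})
$$
in which homogeneity does not appear. We allow $n=0$, in which case $L^2(\R^0)=\mathbb C$ and $K_x$ is the number $V(x)$.

\begin{theorem}\label{sc}
	Let $m\geq 1$, $n\geq 0$ and $0\leq V\in L^1_{\rm loc}(\R^{m+n})$. Then
	$$
	\liminf_{h\to 0} h^m N(1,H_h) \geq W := \iint_{\R^m\times\R^m} N(1,|\xi|^2+K_x)\,\frac{dx\,d\xi}{(2\pi)^m} \,.
	$$
	If $\int_{\R^m} N(L,K_x)\,dx<\infty$ for every $L>0$, then $\lim_{h\to 0} h^m N(1,H_h)=W$.
\end{theorem}

Both bounds come from one computation. We insert two cutoffs at a high energy $L$, one for $-h^2\Delta_x$ and one for $K_x$. They change an eigenfunction with eigenvalue below $1$ by at most $2L^{-1/2}$ in norm, uniformly in $h$. Once they are present, Plancherel's theorem writes the number of eigenvalues as an integral with a bounded integrand over a fixed ball, and we can let $h\to0$ under the integral sign.

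The ingredients are classical. Summing Plancherel's identity over eigenfunctions is the device behind the inequalities of Berezin \cite{Be} and Li and Yau \cite{LiYa}. Counting functions that are nearly invariant under two projections by means of a trace is familiar from time-frequency analysis \cite{LaPo,DoSt}. Our test functions are modulated by plane waves, like the coherent states in \cite{CFL,Fr,Ge}, but they are neither translated nor concentrated. The scaling in Section \ref{sec:hom} is essentially that of \cite{Si,CFL}, and for $n=0$, $m\geq3$ the limit in Theorem \ref{sc} is contained in \cite{Fr}. Our contribution is the way these ingredients are combined, which we have not seen elsewhere.

%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{jensen}}\label{sec:jensen}

The linear map $\Phi(X):=\Tr_1(\rho\otimes\1)^\frac12X(\rho\otimes\1)^\frac12$ preserves positivity and satisfies $\Phi(\1)=\1$. Hence the spectrum of $\Phi(H)$ lies in the interval on which $f$ is given. The claim reads
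$$
\Tr_2 f(\Phi(H)) \leq \Tr_2\Phi(f(H)) \,.
$$
Both sides are linear in $f$, they agree when $f$ is affine, and they involve only the values of $f$ at the eigenvalues of $H$ and $\Phi(H)$. Interpolating linearly between these finitely many points, we may replace $f$ by an affine function plus a finite sum $\sum_a c_a|\cdot-a|$. Here $2c_a$ is the jump of the slope at $a$, which is nonnegative by convexity. So it suffices to treat $f=|\cdot-a|$. Write $H-a=X_+-X_-$ with $X_\pm\geq0$ and $X_++X_-=|H-a|$. The triangle inequality for the trace norm gives
$$
\Tr_2|\Phi(H)-a| = \|\Phi(X_+)-\Phi(X_-)\|_1 \leq \Tr_2\Phi(X_+)+\Tr_2\Phi(X_-) = \Tr_2\Phi(|H-a|)\,,
$$
and the theorem is proved.

\begin{remark}
	The reduction to the functions $|\cdot-a|$ is a device of Hardy, Littlewood and P\'olya \cite{HaLiPo}. The last display is the usual argument showing that positive trace-preserving maps contract the trace norm of Hermitian matrices.
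\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%

\section{Semiclassical limit: Proof of Theorem \ref{sc}}\label{sec:sc}

We begin by fixing the operators. Let $\F$ be the Hilbert space of all $\psi\in L^2(\R^{m+n})$ for which
$$
\|\psi\|_\F^2 := \iint_{\R^m\times\R^n} \bigl( |\nabla_y\psi|^2+(V+1)|\psi|^2 \bigr)\,dx\,dy
$$
is finite. As usual, $C_c^\infty(\R^{m+n})$ is dense in $\F$. Indeed, truncation and a cutoff reduce matters to bounded functions of compact support, and their mollifications converge in $\F$ because $V\in L^1_{\rm loc}$. By Fubini's theorem, $\|\cdot\|_\F^2$ is the form of $K+1$, where $K$ is the direct integral of the $K_x$.\footnote{The family $K_x$ is measurable, since $\langle v,(K_x+1)^{-1}v\rangle$ is the supremum of $2\operatorname{Re}\langle v,\phi\rangle-\|(K_x+1)^{1/2}\phi\|^2$ over a countable set of $\phi\in C_c^\infty(\R^n)$ that does not depend on $x$.} Bounded Borel functions of $K$ therefore act fiberwise \cite[Theorem XIII.85]{ReSi4}. The operator $H_h$ is the form sum $-h^2\Delta_x+K$, with form domain $\{\psi\in\F:\nabla_x\psi\in L^2\}$.

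Put $\Pi_h:=\1(H_h<1)$. The following lemma, proved at the end of the section, says that on a wave of frequency $\xi/h$ one may replace $-h^2\Delta_x$ by $|\xi|^2$.

\begin{lemma}\label{wave}
	For a.e.\ $\xi\in\R^m$ and every $u\in L^2(\R^{m+n})$,
	$$
	\lim_{h\to0} \bigl\|\Pi_h\, e^{i\xi\cdot x/h}u\bigr\| = \bigl\|\1(|\xi|^2+K<1)\,u\bigr\| \,.
	$$
\end{lemma}

Fix $L>4$ and let $P_h:=\1(-h^2\Delta_x<L)$. Let $Q$ be the direct integral of a measurable family of orthogonal projections $Q_x$ in $L^2(\R^n)$ with $\int_{\R^m}\Tr Q_x\,dx<\infty$. We choose an orthonormal basis $(\psi_j)$ of the range of $\Pi_h$ and consider
$$
S_h := \sum_j \|P_hQ\psi_j\|^2 \,.
$$
This sum has $N(1,H_h)$ terms, possibly infinitely many, and each is at most $1$.

To compute it, take an orthonormal basis $(v_k)$ of $L^2(\R^n)$ and set $u_k(x,\cdot):=Q_xv_k$, so that $\sum_k\|u_k\|^2=\int\Tr Q_x\,dx<\infty$. For every $\psi\in L^2(\R^{m+n})$,
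$$
\langle e^{i\eta\cdot x}u_k,\psi\rangle = \int_{\R^m} e^{-i\eta\cdot x}\,\langle v_k,(Q\psi)(x,\cdot)\rangle_{L^2(\R^n)}\,dx
$$
is the Fourier transform of the $k$-th component of $Q\psi$. Plancherel's theorem, with $\eta=\xi/h$, thus gives
$$
h^m\|P_hQ\psi\|^2 = \sum_k\int_{|\xi|^2<L} \bigl|\langle e^{i\xi\cdot x/h}u_k,\psi\rangle\bigr|^2\,\frac{d\xi}{(2\pi)^m} \,.
$$
Summing over $\psi=\psi_j$, we find
$$
h^mS_h = \sum_k\int_{|\xi|^2<L} \bigl\|\Pi_h\,e^{i\xi\cdot x/h}u_k\bigr\|^2\,\frac{d\xi}{(2\pi)^m} \,.
$$
The integrand is at most $\|u_k\|^2$, so Lemma \ref{wave} and dominated convergence yield
\begin{equation}\label{eq:key}
	\lim_{h\to0}h^mS_h = \iint_{\R^m\times\R^m} \Tr\bigl(Q_x\,\1(|\xi|^2+K_x<1)\,Q_x\bigr)\,\frac{dx\,d\xi}{(2\pi)^m} \,.
\end{equation}
We have dropped the restriction $|\xi|^2<L$, since the integrand vanishes for $|\xi|\geq1$. It remains to make two choices of $Q$.

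\medskip

For the \emph{lower bound}, let $R\in\N$. Take $Q_x$ to be the projection onto the span of the $v_k$ with $k\leq R$ if $|x|<R$, and $Q_x=0$ otherwise. Since $N(1,H_h)\geq S_h$, formula \eqref{eq:key} gives
$$
\liminf_{h\to0}h^mN(1,H_h) \geq \iint_{|x|<R}\ \sum_{k\leq R} \langle v_k,\1(|\xi|^2+K_x<1)v_k\rangle\,\frac{dx\,d\xi}{(2\pi)^m} \,.
$$
As $R\to\infty$, the right side increases to $W$, finite or not.

\medskip

For the \emph{upper bound}, take $Q_x=\1(K_x<L)$, which is admissible under the hypothesis of the second assertion. The right side of \eqref{eq:key} is then exactly $W$. A unit vector $\psi$ in the range of $\Pi_h$ satisfies
$$
L\,\|(1-P_h)\psi\|^2+L\,\|(1-Q)\psi\|^2 \leq h^2\|\nabla_x\psi\|^2+\|K^\frac12\psi\|^2 \leq 1 \,.
$$
Since $\psi=P_hQ\psi+P_h(1-Q)\psi+(1-P_h)\psi$, it follows that $\|P_hQ\psi\|\geq1-2L^{-1/2}$. Hence $S_h\geq(1-2L^{-1/2})^2N(1,H_h)$, and by \eqref{eq:key}
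$$
\limsup_{h\to0}h^mN(1,H_h) \leq (1-2L^{-1/2})^{-2}\,W \,.
$$
Letting $L\to\infty$ completes the proof of Theorem \ref{sc}, apart from the lemma.

\begin{proof}[Proof of Lemma \ref{wave}]
	Fix $\xi$. For $h\geq0$ let $A_h$ be the operator of the form
	$$
	a_h(\psi,\psi) := \|(\xi-ih\nabla_x)\psi\|^2+\|\psi\|_\F^2 \,.
	$$
	Thus $A_h=e^{-i\xi\cdot x/h}(H_h+1)e^{i\xi\cdot x/h}$ for $h>0$, while $A_0=|\xi|^2+K+1$ has form domain $\F$.

	We first show that $w_h:=A_h^{-1}u$ tends to $w_0$. Let $\phi\in C_c^\infty(\R^{m+n})$ and put $z:=w_h-\phi$ and $r_h:=2ih\,\xi\cdot\nabla_x\phi+h^2\Delta_x\phi$. Then $a_h(z,w_h)=\langle z,u\rangle=a_0(z,w_0)$, and integration by parts gives $a_h(z,\phi)=a_0(z,\phi)-\langle z,r_h\rangle$. Subtracting, we obtain
	$$
	\|z\|_\F^2 \leq a_h(z,z) = a_0(z,w_0-\phi)+\langle z,r_h\rangle \leq \|z\|_\F\,\bigl((1+|\xi|^2)\|w_0-\phi\|_\F+\|r_h\|\bigr) \,.
	$$
	Since $\|r_h\|\to0$, this shows that
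	$$
	\limsup_{h\to0}\|w_h-w_0\|_\F \leq (2+|\xi|^2)\,\|w_0-\phi\|_\F \,.
	$$
	By density, the right side can be made arbitrarily small.

	So $A_h^{-1}\to A_0^{-1}$ strongly, and we conclude in the standard way (compare \cite[Theorem VIII.24]{ReSi1}). Let $\mu_h$ be the spectral measure of $A_h^{-1}$ in the vector $u$, a measure on $[0,1]$. The powers of the contractions $A_h^{-1}$ converge strongly, so the moments of $\mu_h$ converge, and $\mu_h\to\mu_0$ weakly by Weierstrass' theorem. Therefore
	$$
	\bigl\|\Pi_h\,e^{i\xi\cdot x/h}u\bigr\|^2 = \mu_h\bigl((\tfrac12,1]\bigr) \to \mu_0\bigl((\tfrac12,1]\bigr) = \bigl\|\1(|\xi|^2+K<1)\,u\bigr\|^2 \,,
	$$
	provided that $\mu_0$ has no atom at $\frac12$. This holds unless $1-|\xi|^2$ is an eigenvalue of $K$. As $K$ has at most countably many eigenvalues, the exceptional $\xi$ form a null set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%

\section{Homogeneous potentials: Proof of Theorems \ref{weyl} and \ref{main}}\label{sec:hom}

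We treat the two theorems together, Theorem \ref{weyl} being the case $m=d$, $n=0$, $\alpha=\gamma$, $\beta=0$. Put
$$
\gamma:=\frac{2\alpha}{\beta+2}\,,\qquad p:=\frac m\gamma\,,\qquad I:=\int_{\Sph^{m-1}}\Tr K_\omega^{-p}\,d\omega\in[0,\infty] \,.
$$
The substitution $x=\lambda^{1/\gamma}x'$, $y=\lambda^{-1/2}y'$ turns $H$ into $\lambda H_h$ with $h=\lambda^{-\frac{\alpha+\beta+2}{2\alpha}}$. Thus $N(\lambda,H)=N(1,H_h)$, and we have to show that $h^mN(1,H_h)\to C_{\gamma,m}I$.

For $r>0$, the substitution $y=r^{-\gamma/2}y'$ turns $K_{r\omega}$ into $r^\gamma K_\omega$. Moreover, for $E\geq0$ and $L>0$ we have $\int_0^\infty\1(r^\gamma E<L)\,r^{m-1}\,dr=m^{-1}L^pE^{-p}$. Polar coordinates and the spectral theorem therefore give
\begin{equation}\label{eq:hom}
	\int_{\R^m}N(L,K_x)\,dx = \frac{L^p}{m}\,I \qquad\text{for all}\ L>0\,.
\end{equation}
Taking $L=1-|\xi|^2$ and evaluating a beta integral, we find
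$$
W = \frac Im\int_{|\xi|<1}(1-|\xi|^2)^p\,\frac{d\xi}{(2\pi)^m} = \frac Im\,(4\pi)^{-\frac m2}\,\frac{\Gamma(p+1)}{\Gamma(p+\frac m2+1)} = C_{\gamma,m}\,I \,.
$$
If $I=\infty$, the first assertion of Theorem \ref{sc} gives the claim. If $I<\infty$, then \eqref{eq:hom} verifies the hypothesis of the second assertion, which gives the claim. This proves Theorems \ref{weyl} and \ref{main}.

\begin{remark}
	The heat trace asymptotics proved in \cite[Sections 3 and 4]{CFL} follow by integration. With $\kappa:=p+\frac m2$,
	$$
	t^\kappa\Tr e^{-tH} = \int_0^\infty t^\kappa N(s/t,H)\,e^{-s}\,ds \to \Gamma(\kappa+1)\,C_{\gamma,m}\,I \qquad\text{as}\ t\to0 \,.
	$$
	For $I=\infty$ this is Fatou's lemma. For $I<\infty$ it is dominated convergence, because then $N(\lambda,H)\leq C(1+\lambda^\kappa)$ for some constant $C$ and all $\lambda>0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
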